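\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\vep}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[Uniform limits of representations]
{Uniform limits of representations with arbitrary multiplicities and density theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For semisimple or bounded representations over a complete valued field, we
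show that uniform convergence of traces implies uniform convergence of
matrices in suitable bases, whatever the limit. This answers a question of
Bella\"iche, Chenevier, Khare and Larsen. We identify the optimal H\"older
exponent, and extend their density theorems to arbitrary limits.
\end{abstract}

\maketitle

This paper is about sequences of representations
$\rho_n\colon G\to\GL_d(K)$ whose limit may be reducible, with repeated
constituents. Here $G$ is any group and $K$ is a complete valued field of
characteristic zero or larger than $d$. In the applications $G$ is the
absolute Galois group of a number field and $K=\C_p$.

Following Bella\"iche, Chenevier, Khare and Larsen \cite{BCKL}, call the
sequence \emph{uniformly trace-convergent} if the functions $\tr\rho_n$
converge uniformly on $G$, and \emph{uniformly physically convergent} if the
matrix entries do so after each $\rho_n$ has been suitably conjugated.
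Theorem~1.4 of \cite{BCKL} deduces the second property from the first under
three hypotheses: the $\rho_n$ are absolutely irreducible, the absolutely
irreducible constituents of the limit have $K$-valued traces, and these
constituents are pairwise distinct. The authors ask whether the last
hypothesis is needed.

We remove all three (Theorem~\ref{main}). The semisimple limit $\rho$ is
always defined over $K$. It is a uniform physical limit of the $\rho_n$
\emph{if and only if} almost every $\rho_n$ is the direct sum of a semisimple
representation and a bounded one. For continuous representations of a compact
group, the two kinds of uniform convergence are therefore the same. The proof
gives an inequality (Theorem~\ref{holder}): traces at distance $\vep$ come
from matrices at distance $O(\vep^{1/\nu})$. The integer $\nu$ is defined by
linear algebra from the multiplicities in $\rho$.

In the second part we prove that the exponent $1/\nu$ is optimal for every
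list of multiplicities (Theorem~\ref{optimal}), and we estimate it. If $\rho$
has $m$ constituents, counted with multiplicity, then $\nu=m$ when they are
distinct and $\nu\geq 2m-2$ when they are all equal. A recent bound of
Vorotnikov, Glebskii, Shipova and Afanasev \cite{VGSA} on lengths of matrix
algebras gives $\nu<2.13\,m$ in all cases. We do not obtain a closed formula
for $\nu$ in general.

The last part concerns Galois representations. Theorem~\ref{cebotarev}
extends the Cebotarev theorem of \cite{BCKL} to all closed
conjugation-invariant subvarieties. Theorem~\ref{ram} extends their theorem
on ramified primes, which assumes $\rho$ irreducible, to all limits: the
primes which ramify somewhere in a tail of the sequence have upper density at
most an explicit rational number $\lambda(\rho)$, which is $0$ for irreducible
$\rho$. This bound is attained for every finitely ramified $\rho$ defined over
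a finite extension of $\Q_p$. We also answer, in the negative, the question in
\cite{BCKL} whether their Cebotarev theorem has a quantitative form.

For residually irreducible representations, the passage from traces to
matrices is due to Carayol \cite{Ca}, and limits were studied by Khare
\cite{Kh} and, over larger coefficient rings, in \cite{AS}. Lattices in the
residually multiplicity-free case are the subject of \cite{BG} and, in
families, of \cite{CT}. Our proof of Theorem~\ref{holder} adapts two ideas
from analysis. One is the comparison of the joint spectral radius of a set of
matrices with invariants of short products \cite{RS,Bo,Br}. The other is
Johnson's method for correcting almost multiplicative maps \cite{Jo}. The
upper bounds for densities follow the strategy of \cite{KR,KLR,BCKL}, which
becomes shorter once physical convergence is available.

\section{Uniform limits of representations}

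\subsection{The limit and its type}

Fix a group $G$, an integer $d\geq1$, and a field $K$ of characteristic $0$ or
$>d$, complete for a non-trivial absolute value. For a matrix $a$ put
$\|a\|=\max|a_{ij}|$. A representation is \emph{bounded} if its image is.

\begin{definition}
For $\sigma,\rho\colon G\to\GL_d(K)$, define elements of $[0,\infty]$ by
\begin{align*}
\vep(\sigma,\rho)&=\sup_{g\in G}|\tr\sigma(g)-\tr\rho(g)|,\\
\delta(\sigma,\rho)&=\inf_{P\in\GL_d(K)}\ \sup_{g\in G}
\|P\sigma(g)P^{-1}-\rho(g)\|.
\end{align*}
We call $\sigma$ \emph{admissible} if it is the direct sum of a semisimple
representation and a bounded one, either of which may be zero.
\end{definition}

Thus $(\rho_n)$ is uniformly physically convergent to $\rho$ exactly when
$\delta(\rho_n,\rho)\to0$. Conjugating $\rho$ changes $\delta(\cdot,\rho)$ by a
bounded factor.

Over any field containing $K$, semisimple representations of a given dimension
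$\leq d$ are determined by their traces (Brauer--Nesbitt). A limit of traces
of $d$-dimensional representations is the trace of a semisimple representation
$\rho\colon G\to\GL_d(\overline K)$, the \emph{limit representation}
(\cite{Rou}, see \cite[\S1.1]{BCKL}). The \emph{type} of a semisimple
representation is the list $\mm=(m_1,\dots,m_s)$ of the multiplicities of its
distinct irreducible constituents over $\overline K$. We write $m=\sum m_i$,
and let $e_1,\dots,e_s$ be orthogonal diagonal idempotents in $M_m(K)$ of ranks
$m_1,\dots,m_s$. For a space $U$ of matrices, $U^k$ denotes the span of the
products of $k$ elements of $U$.

\begin{definition}\label{nu}
Let $\nu(\mm)$ be the least integer $\nu\geq1$ with the following property.
If $\Omega$ is a field containing $K$, and $U\subset M_m(\Omega)$ is a subspace
with $e_iUe_j\subset U$ for all $i,j$ and $\tr(U^k)=0$ for $1\leq k\leq\nu$,
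then $U^m=0$.
\end{definition}

Such an integer exists. Indeed, for a subspace $U\subset M_m(\Omega)$ with
$m\leq d$,
\begin{equation}\label{nil}
\tr(U^k)=0\ \text{ for all }k\geq1\quad\Longrightarrow\quad U^m=0,
\end{equation}
because the algebra $\sum_{k\geq1}U^k$ then consists of nilpotent matrices, by
Newton's identities, and so is strictly triangularizable. This algebra is
already spanned by the $U^k$ with $k\leq m^2$. Extending matrices by zero shows
that $\nu(\mm)$ does not increase when entries of $\mm$ are deleted.

\subsection{Uniform convergence and arbitrary limit}

\begin{theorem}\label{main}
Let $\rho_n\colon G\to\GL_d(K)$ be a uniformly trace-convergent sequence. Then
its limit representation $\rho$ is defined over $K$. The sequence is uniformly
physically convergent to $\rho$ if and only if $\rho_n$ is admissible for all
large $n$.
\end{theorem}

\begin{theorem}\label{holder}
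Let $\rho\colon G\to\GL_d(K)$ be semisimple of type $\mm$. There is a constant
$C$ such that every admissible $\sigma\colon G\to\GL_d(K)$ satisfies
\[
\delta(\sigma,\rho)\leq C\,\vep(\sigma,\rho)^{1/\nu(\mm)}.
\]
\end{theorem}

We first reduce to bounded representations. An admissible $\sigma$ can be
written $\sigma^u\oplus\sigma^b$, where $\sigma^b$ is bounded and $\sigma^u$
is a direct sum of unbounded irreducible representations.

\begin{lemma}\label{unbounded}
{\rm(a)} If $\sigma,\tau\colon G\to\GL_d(K)$ are admissible and
$\vep(\sigma,\tau)<\infty$, then $\sigma^u\simeq\tau^u$.

{\rm(b)} If $\rho$ is semisimple and $\delta(\sigma,\rho)<\infty$, then
$\sigma$ is admissible.
\end{lemma}

\begin{proof}
(a) Write $f=\tr\sigma-\tr\tau=\sum a_i\tr\pi_i$, where the $\pi_i$ are the
distinct composition factors of $\sigma\oplus\tau$ over $K$ and $a_i$ is the
difference of the two multiplicities. Suppose $a_i\neq0$. As $|a_i|\leq d$ in
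$\Z$, it is non-zero in $K$. The algebra $K[G]$ maps onto the product of the
simple algebras $\pi_j(K[G])$. Given $y\in\pi_i(K[G])$, choose $x\in K[G]$ with
$\pi_i(x)=y$ and $\pi_j(x)=0$ for $j\neq i$. Then
$a_i\tr(y\pi_i(g))=f(xg)$ is a bounded function of $g$. The trace form of the
simple algebra $\pi_i(K[G])$ is non-zero, since $\dim\pi_i\leq d$, and hence
non-degenerate. So $\pi_i$ is bounded.

(b) We may assume that $\sigma-\rho$ is bounded. Let $G$ act on functions
$G\to K$ by right translation. Let $\mathcal C$ be the span of the matrix
entries of $\rho^u$, and $\mathcal B$ the space of bounded functions. The
representation $\mathcal C$ is a sum of unbounded irreducible ones. A
finite-dimensional subrepresentation of $\mathcal B$ preserves the sup norm,
so it is bounded. Hence $\mathcal C\cap\mathcal B=0$. The map
$v\mapsto(g\mapsto\sigma(g)v)$ embeds $\sigma$ in
$\mathcal C^d\oplus\mathcal B^d$. Its projections $\sigma_1$ and $\sigma_2$ are
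respectively semisimple and bounded. They are quotients of $\sigma$ with no
common composition factor, so $\dim\sigma\geq\dim\sigma_1+\dim\sigma_2$ and
$\sigma=\sigma_1\oplus\sigma_2$.
\end{proof}

\begin{prop}\label{bounded}
Let $T\colon G\to K$ be a uniform limit of traces of bounded $d$-dimensional
representations. Then $T=\tr\rho$ for a bounded semisimple $\rho$ defined over
$K$, and the inequality of Theorem~\ref{holder} holds for this $\rho$ and all
bounded $\sigma$.
\end{prop}

\begin{proof}[Proof of the two theorems, granting the proposition]
In Theorem~\ref{holder} we may assume $\vep(\sigma,\rho)<\infty$. Then
$\sigma^u\simeq\rho^u$, and
$\vep(\sigma,\rho)=\vep(\sigma^b,\rho^b)\leq2d$. The proposition applies to
$T=\tr\rho^b$. The type of $\rho^b$ is obtained by deleting entries of $\mm$,
so the inequality follows.

In Theorem~\ref{main}, Lemma~\ref{unbounded}(a) shows that for large $n$ the
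semisimplification of $\rho_n$ is $\pi\oplus\sigma_n$, with $\pi$ fixed and
$\sigma_n$ bounded. The proposition, applied to $\lim\tr\sigma_n$, shows that
$\rho$ is defined over $K$. The last assertion follows from
Theorem~\ref{holder} and Lemma~\ref{unbounded}(b).
\end{proof}

\subsection{Bounded representations}

We now prove Proposition~\ref{bounded}. If $K=\R$ or $\C$, bounded
representations are conjugate to orthogonal or unitary ones, and any two of
them factor through a common compact group in which $G$ has dense image. By
the orthogonality relations they are isomorphic as soon as $\vep<1$, and the
proposition follows.

Assume from now on that $K$ is non-archimedean, with valuation ring $\OO$.
Give $R=K[G]$ the norm $|\sum x_gg|=\max|x_g|$, extend $T$ linearly to $R$,
and put
\[
J=\{x\in R: T(xy)=0\text{ for all }y\in R\},\qquad
J^\circ=J\cap\OO[G],\qquad B=R/J.
\]
Let $\mm$ be the type of the limit representation and $\nu=\nu(\mm)$. The
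kernel of a bilinear form commutes with extension of scalars, and the $m_i$
are non-zero in $K$. Therefore
\[
B\otimes_K\overline K\simeq\prod_{i=1}^sM_{d_i}(\overline K),
\qquad T=\sum_i m_i\tr_i,
\]
where $\tr_i$ is the trace on the $i$th factor. In particular $B$ is a
separable $K$-algebra: there are $a_j,a_j'\in B$ with
\begin{equation}\label{sep}
\sum_ja_ja_j'=1,\qquad
\sum_jba_j\otimes a_j'=\sum_ja_j\otimes a_j'b\quad(b\in B).
\end{equation}

All norms on vector spaces will be ultrametric. There is a constant $c>1$,
depending only on $K$, such that every interval $[r/c,r]$ with $r>0$ meets
$|K^\times|$, and every norm on a finite-dimensional space lies between
$c^{-1}\max|v_i|$ and $\max|v_i|$ in suitable coordinates
\cite[2.6.2, Prop.~3]{BGR}. A bounded representation $\sigma$ has
$G$-invariant norms, for instance $v\mapsto\sup_g\|\sigma(g)v\|$. Put
\[
\vep(\sigma)=\sup_{g\in G}|\tr\sigma(g)-T(g)|,\qquad
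r(\sigma)=\inf_N\ \sup_{x\in J^\circ}\|\sigma(x)\|_N\leq1,
\]
where $N$ runs over the $G$-invariant norms and $\|\cdot\|_N$ is the operator
norm. For any $r>r(\sigma)$ we can choose $N$, and then a basis adapted to it
as above, so that
\begin{equation}\label{basis}
\|\sigma(x)\|\leq c|x|\quad(x\in R),\qquad
\|\sigma(x)\|\leq cr|x|\quad(x\in J).
\end{equation}

Since $K$ need not be locally compact, we take limits along a non-principal
ultrafilter $\UU$ on the positive integers. Let $\Omega$ be the ring of bounded
sequences in $K$ modulo those with $\lim_\UU|x_n|=0$. It is a field containing
$K$. A bounded sequence of matrices $y_n$ has a class $[y_n]\in M_d(\Omega)$.

\begin{lemma}\label{radius}
There is a constant $C$ such that $r(\sigma)^\nu\leq C\vep(\sigma)$ for all
bounded $\sigma\colon G\to\GL_d(K)$.
\end{lemma}

\begin{proof}
Otherwise there are $\sigma_n$ for which $r_n=r(\sigma_n)$ and
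$\vep_n=\vep(\sigma_n)$ satisfy $r_n^\nu>n\vep_n$. In particular $r_n>0$ and
$\vep_n\to0$. Choose invariant norms $N_n$ and bases such that \eqref{basis}
holds with $r=2r_n$, and choose $t_n\in K$ with $r_n/c\leq|t_n|\leq r_n$. Then
$\sigma_\infty(x)=[\sigma_n(x)]$ is a representation of $R$ over $\Omega$ with
trace $T$. Let $U\subset M_d(\overline\Omega)$ be the span of the matrices
\[
[\,t_n^{-1}\sigma_n(x_n)\,],\qquad (x_n)\text{ a sequence in }J^\circ.
\]
It is stable under left and right multiplication by $\sigma_\infty(G)$. The set
$J^\circ$ is closed under products and $T$ vanishes on it. Hence, for
$x_1,\dots,x_k\in J^\circ$,
\begin{equation}\label{small}
|t_n^{-k}\tr\sigma_n(x_1\cdots x_k)|\leq c^k\vep_n/r_n^k.
\end{equation}
As $r_n\leq1$, this gives $\tr(U^k)=0$ for $1\leq k\leq\nu$.

We claim that $U^d=0$. If $\lim_\UU r_n>0$, then \eqref{small} gives
$\tr(U^k)=0$ for all $k\geq1$, and \eqref{nil} applies. If $\lim_\UU r_n=0$,
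then $\sigma_\infty$ kills $J$. It is thus a representation of
$A=B\otimes_K\overline\Omega$ with trace $T$, so it contains the $i$th simple
module $m_i$ times. Identify $A$ with its image. Let $f_i$ be a primitive
idempotent in the $i$th factor of $A$, and $f=\sum f_i$. The $f_i$ have ranks
$m_i$, and $U$ is an $A$-bimodule. So the subspace $fUf\subset U$, acting on
the image of $f$, satisfies the conditions of Definition~\ref{nu}, and
$(fUf)^m=0$. Since $AfA=A$, we get $U^m=A(fUf)^mA=0$. This proves the claim.

Apply the claim to sequences which attain at least half of the supremum
\[
\mu_n=r_n^{-d}\sup_{x_1,\dots,x_d\in J^\circ}
\|\sigma_n(x_1\cdots x_d)\|_{N_n}.
\]
We find $\lim_\UU\mu_n=0$. Fix $n$ with $\mu_n\leq2^{-d}$, and put
\[
N'(v)=\max_{0\leq k<d}\ \sup_{x_1,\dots,x_k\in J^\circ}
(2/r_n)^kN_n\bigl(\sigma_n(x_1\cdots x_k)v\bigr).
\]
This norm is $G$-invariant, because $J^\circ g=J^\circ$ for $g\in G$. For
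$x\in J^\circ$ we have $N'(\sigma_n(x)v)\leq(r_n/2)N'(v)$: the terms with
$k<d-1$ are bounded by the definition of $N'$, and those with $k=d-1$ by the
choice of $n$. Thus $r_n\leq r_n/2$, a contradiction.
\end{proof}

Choose $g_1=1,g_2,\dots,g_h\in G$ whose images $\bar g_i$ form a basis of $B$,
and give $B$ the sup norm in this basis. The \emph{defect} of a linear map
$\phi\colon B\to M_d(K)$ is the norm of the bilinear map
$\omega(x,y)=\phi(xy)-\phi(x)\phi(y)$. The next lemma is an ultrametric version
of the argument of \cite{Jo}. Implied constants depend only on $T$ and the
choices made so far.

\begin{lemma}\label{newton}
Let $\phi\colon B\to M_d(K)$ be linear, with $\phi(1)=1$, $\|\phi\|\leq c$ and
sufficiently small defect $\eta$. Then there is an algebra homomorphism $\pi$
with $\|\pi\|\leq c$ and $\|\pi-\phi\|=O(\eta)$.
\end{lemma}

\begin{proof}
Put $\theta(x)=\sum_j\phi(a_j)\omega(a_j',x)$, so that $\theta(1)=0$ and
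$\|\theta\|=O(\eta)$. Expanding the definition of $\omega$ gives
\[
\omega(a,xy)-\omega(ax,y)-\omega(a,x)\phi(y)=-\phi(a)\omega(x,y).
\]
Let $x,y$ have norm at most $1$. By \eqref{sep},
\[
\phi(x)\theta(y)=\sum_j\phi(xa_j)\omega(a_j',y)+O(\eta^2)
=\sum_j\phi(a_j)\omega(a_j'x,y)+O(\eta^2).
\]
Combining the two formulas,
\begin{align*}
\theta(xy)-\phi(x)\theta(y)-\theta(x)\phi(y)
&=-\sum_j\phi(a_j)\phi(a_j')\omega(x,y)+O(\eta^2)\\
&=-\omega(x,y)+O(\eta^2).
\end{align*}
So $\phi+\theta$ has defect $O(\eta^2)$. For small $\eta$ its norm is still at
most $c$. We iterate, and the limit is $\pi$.
\end{proof}

\begin{lemma}\label{conjugate}
Let $\rho\colon B\to M_d(K)$ be a homomorphism. There is a constant $C$ such
that every homomorphism $\pi$ with $\tr\pi=\tr\rho$ and $\|\pi\|\leq c$
satisfies $Q\pi Q^{-1}=\rho$ for some $Q$ with $\|Q\|,\|Q^{-1}\|\leq C$.
\end{lemma}

\begin{proof}
Suppose that $C=n$ fails for $\pi_n$. The representations $[\pi_n]$ and $\rho$
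of the semisimple algebra $B\otimes_K\Omega$ have the same trace. So there is
$P=[P_n]\in\GL_d(\Omega)$ with $P[\pi_n(b)]=\rho(b)P$ for all $b$. Put
$Q_n=\sum_j\rho(a_j)P_n\pi_n(a_j')$. By \eqref{sep} we have
$Q_n\pi_n(b)=\rho(b)Q_n$ and $[Q_n]=P$. The $Q_n$ are bounded, and
$|\det Q_n|$ is bounded below on an infinite set of indices. This contradicts
the choice of the $\pi_n$.
\end{proof}

\begin{proof}[End of the proof of Proposition~\ref{bounded}]
Let $\iota\colon B\to R$ be the linear map with $\iota(\bar g_i)=g_i$. The form
$T(xy)$ is non-degenerate on $B$, so the coordinates of $\bar g$ are fixed
linear combinations of the $T(gg_i)$. They are therefore bounded as $g$ runs
over $G$. Consequently the elements $g-\iota(\bar g)$ form a bounded subset of
$J$.

Let $\sigma$ be bounded, let $r>r(\sigma)$, and choose a basis as in
\eqref{basis}. The map $\phi=\sigma\circ\iota$ sends $1$ to $1$, has norm at
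most $c$ and defect $O(r)$, and $\|\sigma(g)-\phi(\bar g)\|=O(r)$ uniformly in
$g$. If $\vep(\sigma)$ is small, Lemma~\ref{radius} allows us to take $r$
small. Lemma~\ref{newton} then gives a homomorphism $\pi\colon B\to M_d(K)$
with
\[
\|\pi\|\leq c,\qquad\sup_g\|\sigma(g)-\pi(\bar g)\|=O(r).
\]
Thus $\tr\pi$ is within $O(r+\vep(\sigma))$ of $T$. But $B$ has only finitely
many modules of dimension $d$ up to isomorphism. So $\tr\pi=T$ when $r$ and
$\vep(\sigma)$ are small enough.

By hypothesis there are $\sigma$ with $\vep(\sigma)$ arbitrarily small. Hence
$T$ is the trace of a representation $\rho$ of $B$ over $K$, which is
semisimple and bounded on $G$. Fix $\rho$. By Lemma~\ref{conjugate},
$\delta(\sigma,\rho)=O(r)$. Letting $r$ decrease to $r(\sigma)$ and using
Lemma~\ref{radius}, we get $\delta(\sigma,\rho)=O(\vep(\sigma)^{1/\nu})$ for
small $\vep(\sigma)$. For the other $\sigma$ it suffices that
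$\delta(\sigma,\rho)=O(1)$, by \eqref{basis}.
\end{proof}

\subsection{Congruences between lattices}

\begin{cor}
Let $K$ be non-archimedean, and let $\rho\colon G\to\GL_d(\OO)$ be semisimple
over $K$, of type $\mm$. There is a non-zero $b\in\OO$ with the following
property. If $0\neq a\in\OO$, and $\sigma\colon G\to\GL_d(K)$ is admissible with
$\tr\sigma\equiv\tr\rho\pmod{ba^{\nu(\mm)}}$, then a conjugate of $\sigma$ takes
values in $\GL_d(\OO)$ and is congruent to $\rho$ modulo $a$.
\end{cor}

\begin{proof}
With $C$ as in Theorem~\ref{holder}, take $C|b|^{1/\nu(\mm)}<1$. Then
$\delta(\sigma,\rho)<|a|$.
\end{proof}

\section{The exponent of convergence}

In this section $K$ is non-archimedean, and $\mm$ is a type with $m\leq d$.

\subsection{Optimality}

\begin{theorem}\label{optimal}
After replacing $K$ by a finite extension, there are a group $G$, a semisimple
representation $\rho$ of type $\mm$, a constant $\gamma>0$, and bounded
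absolutely irreducible representations $\sigma_t$, for $t\in K$ with
$0<|t|<1$, such that
\[
\vep(\sigma_t,\rho)\leq|t|^{\nu(\mm)},\qquad
\delta(\sigma_t,\rho)\geq\gamma|t|.
\]
\end{theorem}

\begin{proof}
Put $\nu=\nu(\mm)$. By its minimality, over some extension of $K$ there is a
space $U$ with $e_iUe_j\subset U$, with $\tr(U^k)=0$ for $1\leq k<\nu$, and
with $\tr(U^\nu)\neq0$. Span $U$ by matrices lying each in a single block
$e_iM_me_j$. The conditions become polynomial equations and an inequation in
their entries. By the Nullstellensatz we can satisfy them over a finite
extension, which we call $K$. Put $U_0=U\cap M_m(\OO)$, and let $G$ be the
group of units of the ring
\[
\sum_i\OO e_i+XU_0+\dots+X^{\nu-1}U_0^{\nu-1}+X^\nu M_m(\OO[[X]]),
\]
the powers of $U_0$ being $\OO$-spans. Let $\sigma_t$ be evaluation at $X=t$,
and $\rho=\sigma_0$. Then $\rho$ is a sum of distinct characters with
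multiplicities $m_i$, and $\vep(\sigma_t,\rho)\leq|t|^\nu$. For $t\neq0$,
$\sigma_t$ is absolutely irreducible, since $G$ contains $1+X^\nu M_m(\OO)$.

Choose $u_1,\dots,u_\nu\in U_0$ with $b=\tr(u_1\cdots u_\nu)\neq0$. The elements
$g_j=1+Xu_j$ lie in $G$, and
$P\sigma_t(g_j)P^{-1}-\rho(g_j)=tPu_jP^{-1}$. The product of these matrices has
trace $bt^\nu$. So one of them has norm at least $|b|^{1/\nu}|t|$.
\end{proof}

\subsection{The size of $\nu(\mm)$}

Let $\ell(k)$ be the least integer such that, for every field and every subset
generating $M_k$ as a unital algebra, the products of at most $\ell(k)$ of its
elements span $M_k$; the empty product is allowed. Paz conjectured that
$\ell(k)=2k-2$. By \cite[Theorem~1.1]{VGSA} this holds for $k\leq33$, and
$\ell(k)\leq3k/\sqrt2-2$ for all $k$. We use this result only in part (ii)
below.

\begin{prop}\label{size}
{\rm(i)} Let $\mm'$ be obtained from $\mm$ by deleting the entries equal to
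$1$, and put $\nu(\emptyset)=0$. Then $\nu(\mm)=\max(m,\nu(\mm'))$. In
particular $\nu(1,\dots,1)=m$.

{\rm(ii)} We have $\nu(\mm)\leq3m/\sqrt2-1$, and $\nu(\mm)\leq2m-1$ if
$m\leq33$.

{\rm(iii)} If $\mm=(m)$, then $\nu(\mm)\geq2m-2$.
\end{prop}

\begin{proof}
(i) We know that $\nu(\mm)\geq\nu(\mm')$. The span of the matrix units
$E_{12},E_{23},\dots,E_{m1}$ shows that $\nu(\mm)\geq m$. Conversely, let $U$
be as in Definition~\ref{nu}, with $\tr(U^k)=0$ for
$1\leq k\leq\max(m,\nu(\mm'))$. If $m_i=1$, an element of $e_iM_me_i$ is
determined by its trace, so $e_iU^ke_i=0$ for $1\leq k\leq m$. The spaces
$(U+\dots+U^k)e_i\Omega^m$ are constant for $k\geq m$, so $e_iU^ke_i=0$ for all
$k\geq1$. Let $e$ be the sum of the $e_i$ with $m_i>1$. It follows that
\[
\tr(u_1\cdots u_k)=\tr(eu_1e\cdots eu_ke)\qquad(u_j\in U).
\]
The space $eUe$ is nilpotent by the definition of $\nu(\mm')$. So all these
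traces vanish, and \eqref{nil} applies.

(ii) We use the subadditivity argument of \cite{Mar}. Take $\Omega$
algebraically closed, and let $k_1,\dots,k_t$ be the dimensions of the
composition factors of $\Omega^m$ under $U$. Put $L=\sum(\ell(k_i)+1)$. A word
of length $>L$ in elements of $U$ can be written $w_0w_1\cdots w_t$, with $w_0$
non-empty and $w_i$ of length $\ell(k_i)+1$ for $i\geq1$. By Burnside's
theorem, $w_i$ agrees on the $i$th factor with a linear combination $f_i$ of
shorter words. Then $w_0\prod_i(w_i-f_i)$ kills every composition factor and
has trace zero. So the trace of our word is a linear combination of traces of
shorter non-empty words. By induction and \eqref{nil}, $\nu(\mm)\leq L$. Now
insert the bounds for $\ell(k_i)$.

(iii) By (i) we may assume $m\geq3$. Let $U$ be spanned by
\begin{equation}\label{pair}
x=\sum_{i<m}E_{i,i+1},\qquad y=[E_{m1},x]=E_{m,2}-E_{m-1,1}.
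\end{equation}
(The pair $x,E_{m1}$ is Laffey's extremal example for Paz's conjecture; see
\cite[\S1.2]{VGSA}.) Give $E_{ij}$ the degree $j-i$. Then $x$ has degree $1$
and $y$ has degree $2-m$, so a word of non-zero trace with $j$ letters $y$ has
length $j(m-1)$. For $j=1$ it is a cyclic permutation of
$x^{m-2}y=E_{22}-E_{11}$, whose trace is zero. Hence $\tr(U^k)=0$ for
$1\leq k<2m-2$, whereas $\tr\bigl((x^{m-2}y)^2\bigr)=2$.
\end{proof}

\subsection{A Galois example}

The loss in (iii) occurs in arithmetic. Let $p$ be an odd regular prime. By a
theorem of Shafarevich, the Galois group of the maximal pro-$p$ extension of
$\Q(\zeta_p)$ unramified outside $p$ is a free pro-$p$ group of rank $(p+1)/2$
(see \cite[Ch.~X]{NSW}). Take $x,y$ as in \eqref{pair}, with $m=d\geq3$. Define
$\rho_n$ by sending two of the generators to $1+p^nx$ and $1+p^ny$, and the
others to $1$. Its trace is congruent to $d$ modulo $p^{(2d-2)n}$, so the limit
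$\rho$ is trivial. The last step in the proof of Theorem~\ref{optimal} gives
$\delta(\rho_n,\rho)=|p|^n$.

\section{Density theorems for an arbitrary limit}

Let $F$ be a number field, $G_F$ its absolute Galois group with Haar
probability measure $\mu$, and $\chi$ the $p$-adic cyclotomic character. Now
$\OO$ is the valuation ring of $\C_p$, and all representations are continuous.
We fix a uniformly trace-convergent sequence
$\rho_n\colon G_F\to\GL_d(\C_p)$ with limit representation $\rho$. The $\rho_n$
are bounded. By Theorem~\ref{main} we may and do conjugate them so that they
converge uniformly to $\rho$, which is therefore continuous.

A \emph{Frobenius element} at a prime $q$ is any element of a decomposition
group at $q$ which lifts the arithmetic Frobenius. Density means Dirichlet
density. We use two known facts.
\begin{itemize}
\item[(A)] If $Z\subset G_F$ is closed and conjugation-invariant, the primes
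with a Frobenius element in $Z$ have upper density at most $\mu(Z)$. They have
density $\mu(Z)$ if $Z$ is also open. This is Cebotarev's theorem, applied to
the finite quotients of $G_F$.
\item[(B)] Let $\Delta$ be a compact subgroup of $\GL_k(\C_p)$, and $X$ a
Zariski-closed subset containing no component of the Zariski closure of
$\Delta$. Then $X\cap\Delta$ has Haar measure zero in $\Delta$
(\cite[Prop.~2.3]{KLR}, recalled in \cite[Prop.~3.1]{BCKL}).
\end{itemize}

\subsection{Components of algebraic envelopes}

In this subsection $\sigma_n\colon G_F\to\GL_k(\C_p)$ is any sequence whose
entries converge uniformly, with limit $\sigma$. The \emph{envelope} of a
representation is the Zariski closure of its image.

\begin{lemma}\label{neat}
There is an open normal subgroup $\Gamma\subset G_F$ which $\sigma$ and all the
$\sigma_n$ map into $1+p^2M_k(\OO)$. The envelopes of $\sigma|_\Gamma$ and of
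the $\sigma_n|_\Gamma$ are connected.
\end{lemma}

\begin{proof}
A subgroup which works for $\sigma$ works for all large $n$, and we shrink it
to handle the other $n$. The eigenvalues of an element of $1+p^2M_k(\OO)$ lie
in the torsion-free group $1+p^2\OO$. An element of a linear algebraic group in
characteristic zero whose eigenvalues generate a torsion-free group lies in the
identity component \cite[Lemma~2.1]{BCKL}.
\end{proof}

In particular, the component groups of the envelopes of the $\rho_n$ are all
quotients of one finite quotient of $G_F$. This contains
\cite[Theorem~2.4]{BCKL}.

\begin{prop}\label{closed}
Let $X\subset\GL_k$ be Zariski-closed, and let $c(X)$ be the proportion of the
components of the envelope of $\sigma$ which lie in $X$. Then
$\mu(\sigma^{-1}(X))=c(X)$. For $N$ large, the set
\[
Z=\sigma^{-1}(X)\cup\bigcup_{n\geq N}\sigma_n^{-1}(X)
\]
is closed and also has measure $c(X)$.
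\end{prop}

\begin{proof}
Let $g\notin Z$. By uniform convergence, some neighbourhood of $g$ misses
$\sigma^{-1}(X)$ and all but finitely many of the closed sets
$\sigma_n^{-1}(X)$. So $Z$ is closed, for any $N$.

Take $\Gamma$ as in Lemma~\ref{neat}. The image under $\sigma$ of a coset of
$\Gamma$ is Zariski-dense in one component of the envelope. The cosets
contained in $\sigma^{-1}(X)$ therefore have total measure $c(X)$. Each of the
finitely many other cosets contains some $g$ with $\sigma(g)\notin X$, and for
$N$ large we also have $\sigma_n(g)\notin X$ for all $n\geq N$. Apply (B) to
$\sigma_n(\Gamma)$, whose Zariski closure is connected, and to
$\sigma_n(g)^{-1}X$. It shows that $g\Gamma\cap\sigma_n^{-1}(X)$ has measure
zero, and the same holds for $\sigma$. So $g\Gamma\cap Z$ has measure zero.
\end{proof}

\subsection{Frobenius elements and ramified primes}

\begin{theorem}\label{cebotarev}
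Let $X\subset\GL_d$ be a closed conjugation-invariant subvariety, and $c(X)$
the proportion of the components of the envelope of $\rho$ which lie in $X$.
For $N$ large, the primes having a Frobenius element $\varphi$ with
$\rho_n(\varphi)\in X$ for some $n\geq N$ have upper density at most $c(X)$.
\end{theorem}

\begin{proof}
Combine Proposition~\ref{closed} with (A).
\end{proof}

The constant sequence attains this bound. Theorem~3.6 of \cite{BCKL} is the
case where $c(X)=0$ and $X$ is defined by invariant functions.

To study ramification, let $H\subset\GL_d\times\GL_1$ be the envelope of
$\rho\oplus\chi$, and put
\[
Y=\{(g,a)\in\GL_d\times\GL_1:\ a\text{ is an eigenvalue of }\Ad(g)\}.
\]
Let $\lambda(\rho)$ be the proportion of the components of $H$ which lie in
$Y$. By Proposition~\ref{closed}, it is the probability that $\chi(g)$ is the
ratio of two eigenvalues of $\rho(g)$. For example,
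$\lambda(1\oplus\chi\psi)=1/k$ if $\psi$ is a character of order $k$.

\begin{theorem}\label{ram}
For $N$ large, the primes which ramify in some $\rho_n$ with $n\geq N$ have
upper density at most $\lambda(\rho)$. If the $\rho_n$ are semisimple, this
holds for the whole sequence.
\end{theorem}

\begin{proof}
Take $\Gamma$ as in Lemma~\ref{neat}, and let $q\nmid p$ be unramified in the
fixed field of $\Gamma$. The image of inertia at $q$ under $\rho_n$ is a
compact subgroup of $1+p^2M_d(\OO)$, hence a pro-$p$ group. So it is
topologically generated by one matrix $u$, and
$\rho_n(\varphi)u\rho_n(\varphi)^{-1}=u^{\mathbf Nq}$ for a Frobenius element
$\varphi$. The eigenvalues of $u$ are then roots of unity in $1+p^2\OO$, so $u$
is unipotent. If $\rho_n$ ramifies at $q$, then $\log u$ is an eigenvector of
$\Ad\rho_n(\varphi)$ with eigenvalue $\mathbf Nq=\chi(\varphi)$, as in
\cite{KR}. Thus $(\rho_n\oplus\chi)(\varphi)\in Y$. The first assertion follows
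from (A) and Proposition~\ref{closed}, applied to $\rho_n\oplus\chi$ and $Y$.
For the second, a single semisimple representation over $\C_p$ ramifies at a
set of density zero \cite[Theorem~2.5]{KLR}.
\end{proof}

It is usually easy to see that $\lambda(\rho)=0$. Let $w$ be a homomorphism
from the group of characters $G_F\to\C_p^\times$ to $\Q$, with $w(\chi)=1$. One
exists because $\chi$ has infinite order. Write $\rho=\bigoplus\pi_i$ with the
$\pi_i$ irreducible, and put $w_i=w(\det\pi_i)/\dim\pi_i$.

\begin{prop}\label{weights}
If $h$ lies in a component of $H$ contained in $Y$, then $\chi(h)$ is an
eigenvalue of $h$ on $\Hom(\pi_j,\pi_i)$ for some $i,j$ with $w_i-w_j=1$. Hence
$\lambda(\rho)=0$ if, for some choice of $w$, no two of the $w_i$ differ by $1$.
\end{prop}

\begin{proof}
The group $H^\circ$ is reductive. Let $D$ be its connected centre. A character
$\xi$ of $H$ defines a character of $G_F$, and it has finite order if it is
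trivial on $D$. So $\xi\mapsto w(\xi)$ is given by pairing with a rational
cocharacter of $D$. Average this cocharacter over $H/H^\circ$ and multiply it
by a suitable integer $a>0$. We obtain a central cocharacter $z$ of $H$ with
$\xi(z(t))=t^{aw(\xi)}$ for all $\xi$. By Schur's lemma, $z(t)$ acts on $\pi_i$
by the scalar $t^{aw_i}$. Now $hz(t)\in Y$ for all $t$. So there are $i,j$ and
an eigenvalue $\alpha$ of $h$ on $\Hom(\pi_j,\pi_i)$ such that
$\chi(h)t^a=\alpha t^{a(w_i-w_j)}$ for infinitely many $t$. This forces
$w_i-w_j=1$ and $\alpha=\chi(h)$.
\end{proof}

In particular $\lambda(\rho)=0$ whenever $\rho$ is a sum of finite-order twists
of one irreducible representation. For irreducible $\rho$ we recover
\cite[Theorem~3.7]{BCKL}.

\subsection{Examples}

We first show that the bound in Theorem~\ref{ram} cannot be lowered.

\begin{prop}\label{sharp}
Let $\rho$ be semisimple, ramified at finitely many primes, and defined over a
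finite extension $E$ of $\Q_p$. There is a uniformly trace-convergent sequence
with limit $\rho$ such that, for every $N$, the primes which ramify in some
$\rho_n$ with $n\geq N$ have density $\lambda(\rho)$.
\end{prop}

\begin{proof}
If $\lambda(\rho)=0$, take the constant sequence. Otherwise enlarge $E$ so that
the $\pi_i$ are defined over it. Let $S$ be a finite set of places containing
those above $p$ and $\infty$ and those where $\rho$ ramifies. Fix $i\neq j$ and
put $M=\Hom_E(\pi_j,\pi_i)$. Let $Q$ be a finite set of primes $q\notin S$ such
that $\mathbf Nq$ is an eigenvalue of Frobenius on $M$, but no class in
$H^1(G_F,M)$ is ramified at $q$. We bound $|Q|$, using Tate's Euler
characteristic formula and duality theorems
\cite[7.2.6, 8.6.10, 8.7.4]{NSW}. These extend to $E$-vector spaces by passage
to the limit.

By assumption $H^1(G_{F,S\cup Q},M)=H^1(G_{F,S},M)$. The Euler characteristic
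does not depend on $Q$, so the two groups $H^2$ also have the same dimension.
The Poitou--Tate sequence ends with
\[
H^2(G_{F,S\cup Q},M)\to\bigoplus_{v\in S\cup Q}H^2(F_v,M)\to
H^0(G_F,M^*(1))^*\to0.
\]
For $q\in Q$ the space $H^2(F_q,M)\simeq H^0(F_q,M^*(1))^*$ is non-zero. Hence
$|Q|\leq\dim H^2(G_{F,S},M)+\dim M$.

The primes whose Frobenius lies in a component of $H$ contained in $Y$ have
density $\lambda(\rho)$. By Proposition~\ref{weights} and the bound just
proved, all but finitely many of them ramify in an extension of some $\pi_j$ by
some $\pi_i$ with $i\neq j$. List those which do as $q_1,q_2,\dots$, each
occurring infinitely often. Obtain $\rho_n$ from $\rho$ by replacing
$\pi_i\oplus\pi_j$ with such an extension ramified at $q_n$. Then
$\tr\rho_n=\tr\rho$. If we use the same extension at each occurrence of a
prime, all tails of the sequence have the same set of ramified primes. Its
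density is $\lambda(\rho)$, by Theorem~\ref{ram}.
\end{proof}

These $\rho_n$ are not semisimple. The next example shows that
\cite[Theorem~3.7]{BCKL} can fail for a reducible limit even when every
$\rho_n$ is irreducible.

\begin{prop}\label{eisenstein}
Let $p$ be odd. There is a sequence of irreducible two-dimensional
representations of $G_\Q$, uniformly trace-convergent to $1\oplus\chi$, such
that every prime $q\neq p$ ramifies in infinitely many of them.
\end{prop}

\begin{proof}
The critical $p$-stabilization of the Eisenstein series of weight $2$ and level
$\Gamma_0(q)$ defines a point $y$ of the cuspidal eigencurve of tame level
$\Gamma_0(q)$, with pseudo-character $1+\chi$. The generic representation on a
component through $y$ is Steinberg at $q$. For these facts see \cite{Maj} and
\cite[\S8, Prop.~8.1]{BB}. Let $T$ be the pseudo-character on an affinoid
neighbourhood of $y$ in this component. For some $g\in G_\Q$ and some $\tau$ in
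inertia at $q$, the function $T(g\tau)-T(g)$ is non-zero on the component, so
it has finitely many zeros in the neighbourhood. Since $y$ has integral weight,
classical cuspidal points accumulate at $y$. Their representations are
irreducible, all but finitely many ramify at $q$, and their traces approach
$1+\chi$ uniformly because $T$ is bounded. Now list the primes $q\neq p$, each
infinitely often, and choose for the $n$th one such a representation with
$\vep(\rho_n,1\oplus\chi)<1/n$.
\end{proof}

Finally, the remark after \cite[Theorem~3.6]{BCKL} asks whether ``density
zero'' can be made quantitative, as in \cite[Th\'eor\`eme~10]{Se}, when the
$\rho_n$ are unramified outside a fixed finite set. Without an assumption on
the speed of convergence it cannot. Write $\pi(x)$ for the number of rational
primes up to $x$.

\begin{prop}\label{slow}
Let $p$ be odd, let $\psi$ be the projection of $\chi$ to $1+p\Z_p$, and let
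$\eta(x)$ be any function tending to $0$ as $x\to\infty$. There are characters
$\rho_n\colon G_\Q\to\Z_p^\times$, unramified outside $p$ and converging
uniformly to $\psi$, such that for every $N$ and all large $x$,
\[
\#\{q\leq x:\ \rho_n(\mathrm{Frob}_q)=1+p\ \text{ for some }n\geq N\}
\geq\eta(x)\pi(x).
\]
\end{prop}

\begin{proof}
For $k\geq2$ let $\Sigma_k$ be the set of primes congruent to $1+p$ modulo
$p^k$. It has positive natural density. Choose $x_k$ increasing to infinity so
that, for $x\geq x_k$, it has at least $\eta(x)\pi(x)+k$ elements up to $x$.
Let $q_1<q_2<\cdots$ be the elements of
$\bigcup_k\{q\in\Sigma_k:q<x_{k+1}\}$. Then $q_n\to1+p$ in $\Z_p$, so the units
$s_n=\log(1+p)/\log q_n$ tend to $1$. The characters $\rho_n=\psi^{s_n}$
converge uniformly to $\psi$, and $\rho_n(\mathrm{Frob}_{q_n})=1+p$. If
$x_k\leq x<x_{k+1}$, at least $\eta(x)\pi(x)+k$ of the $q_n$ are at most $x$.
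This gives the inequality as soon as $k\geq N$.
\end{proof}

\noindent{\bf Remarks:}

1. Let $p$ be odd and $\rho=\pi\oplus(\pi\otimes\chi)\oplus\rho'$ with
$\pi\neq0$. Restrict the sequence of Proposition~\ref{eisenstein} to $G_F$,
tensor it with $\pi$, and add $\rho'$. This gives a semisimple sequence which
attains the bound $\lambda(\rho)=1$. We have not decided whether semisimple
sequences attain $\lambda(\rho)$ for every $\rho$ as in
Proposition~\ref{sharp}.

2. For an isotypic limit, Proposition~\ref{size} places $\nu$ between $2m-2$
and $3m/\sqrt2-1$. We expect the lower bound to be the true value for
$m\geq2$, but have not proved it. Paz's conjecture would give $\nu\leq2m-1$.

\begin{thebibliography}{BCKL}

\bibitem[AS]{AS} S.~Aniruddha, J.~P.~Saha, \emph{On some local properties of
sequences of big Galois representations}, arXiv:2112.13051.

\bibitem[BCKL]{BCKL} J.~Bella\"iche, G.~Chenevier, C.~Khare, M.~Larsen,
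\emph{Converging sequences of $p$-adic Galois representations and density
theorems}, Int. Math. Res. Not. (2005). References are to the version
arXiv:math/0406102.

\bibitem[BG]{BG} J.~Bella\"iche, P.~Graftieaux, \emph{Repr\'esentations sur un
anneau de valuation discr\`ete complet}, Math. Ann. 334 (2006), 465--488.

\bibitem[BB]{BB} T.~Berger, A.~Betina, \emph{On Siegel eigenvarieties at
Saito--Kurokawa points}, arXiv:1902.05885.

\bibitem[Bo]{Bo} J.~Bochi, \emph{Inequalities for numerical invariants of sets
of matrices}, Linear Algebra Appl. 368 (2003), 71--81.

\bibitem[BGR]{BGR} S.~Bosch, U.~G\"untzer, R.~Remmert, \emph{Non-Archimedean
analysis}, Springer, 1984.

\bibitem[Br]{Br} E.~Breuillard, \emph{On the joint spectral radius},
arXiv:2103.09089.

\bibitem[Ca]{Ca} H.~Carayol, \emph{Formes modulaires et repr\'esentations
galoisiennes \`a valeurs dans un anneau local complet}, Contemp. Math. 165
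(1994), 213--237.

\bibitem[CT]{CT} A.~Conti, E.~Torti, \emph{Lattices in rigid analytic
representations}, arXiv:2403.20232.

\bibitem[Jo]{Jo} B.~E.~Johnson, \emph{Approximately multiplicative maps between
Banach algebras}, J. London Math. Soc. (2) 37 (1988), 294--316.

\bibitem[Kh]{Kh} C.~Khare, \emph{Limits of residually irreducible $p$-adic
Galois representations}, Proc. Amer. Math. Soc. 131 (2003), 1999--2006.

\bibitem[KLR]{KLR} C.~Khare, M.~Larsen, R.~Ramakrishna, \emph{Transcendental
$\ell$-adic Galois representations}, Math. Res. Lett. 12 (2005);
arXiv:math/0404254.

\bibitem[KR]{KR} C.~Khare, C.~S.~Rajan, \emph{The density of ramified primes in
semisimple $p$-adic Galois representations}, Int. Math. Res. Not. (2001);
arXiv:math/0011272.

\bibitem[Maj]{Maj} D.~Majumdar, \emph{Geometry of the eigencurve at critical
Eisenstein series of weight 2}, arXiv:1307.4846.

\bibitem[Mar]{Mar} O.~V.~Markova, \emph{On the length of upper-triangular
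matrix algebra}, Russian Math. Surveys 60 (2005), 984--985.

\bibitem[NSW]{NSW} J.~Neukirch, A.~Schmidt, K.~Wingberg, \emph{Cohomology of
number fields}, 2nd ed., Springer, 2008.

\bibitem[RS]{RS} G.-C.~Rota, W.~G.~Strang, \emph{A note on the joint spectral
radius}, Indag. Math. 22 (1960), 379--381.

\bibitem[Rou]{Rou} R.~Rouquier, \emph{Caract\'erisation des caract\`eres et
pseudo-caract\`eres}, J. Algebra 180 (1996), 571--586.

\bibitem[Se]{Se} J.-P.~Serre, \emph{Quelques applications du th\'eor\`eme de
densit\'e de Chebotarev}, Publ. Math. IH\'ES 54 (1981), 123--201.

\bibitem[VGSA]{VGSA} I.~Vorotnikov, N.~Glebskii, A.~Shipova, I.~Afanasev,
\emph{A linear upper bound in Paz's length conjecture}, arXiv:2612.41381.

\end{thebibliography}

\end{document}
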